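\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Absolute continuity by contraction]{Absolute continuity by contraction for the two dimensional stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferrario and Zanella proved that, for the Navier--Stokes equations on the two dimensional torus with additive Gaussian noise, the vorticity at a fixed positive time and a fixed point has a density. We give a short, self-contained proof without Malliavin calculus. The contraction estimate that constructs the solution of the truncated equation also shows that, along one explicit direction of the noise, its point value is a translation plus a $\frac12$-Lipschitz function. Fubini's theorem then gives the density. The proof covers the covariance $(-\Delta)^{-b}$ for all $b>0$, instead of $b>1$, and initial vorticities in $L^p$, $p>2$, instead of continuous ones.
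\end{abstract}

\maketitle

\section{Introduction}

The usual way to show that a point value of the solution of a stochastic partial differential equation has a density is the Bouleau--Hirsch criterion \cite[Theorem 2.1.3]{Nu}. One truncates the nonlinearity, proves that the solution has a Malliavin derivative, and checks that this derivative is almost surely nonzero. Ferrario and Zanella \cite{FZ} carried out this programme for the vorticity of a two dimensional viscous fluid, and it remains the method in use for related equations (see \cite{DFK,Le}). We know of no other proof of their theorem. Our purpose is to show that the theorem follows directly from the fixed point estimate used to solve the equation.

Let $D=[0,2\pi]^2$ with opposite sides identified. With unit viscosity, the vorticity $\xi=\partial_1v_2-\partial_2v_1$ of a randomly forced incompressible flow $v$ on $D$ obeys
\begin{equation}\label{vort}
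\partial_t\xi-\Delta\xi+\nabla\cdot(\xi v)=\dot w,\qquad v=k*\xi,\qquad \xi(0)=\xi_0,
\end{equation}
on a time interval $[0,T]$. Here $k$ is the Biot--Savart kernel, $\xi_0$ is deterministic, and the Gaussian noise is white in time with spatial covariance $Q=(-\Delta)^{-b}$. As in \cite{FZ}, we read \eqref{vort} in the mild sense of Walsh \cite{Wa}: if $g_t$ denotes the heat kernel of $D$,
\begin{multline}\label{mild}
\xi(t,x)=\int_Dg_t(x-y)\xi_0(y)\dd y
+\int_0^t\!\!\int_D\nabla_y[g_{t-s}(x-y)]\cdot v(s,y)\,\xi(s,y)\dd y\dd s\\
+\int_0^t\!\!\int_Dg_{t-s}(x-y)\,w({\rm d}y,{\rm d}s).
\end{multline}

The idea is as follows. Call $f$ the sum of the first and third terms on the right. After truncation of the nonlinearity, the solution is $f+B(f)$, where $B$ is $\frac12$-Lipschitz for a supremum norm with an exponential weight in time. Choose a smooth function $u$, with $u(t,x)=1$, which attains this norm at the point $(t,x)$ under study. Adding $\lambda u$ to $f$ changes $f(t,x)$ by $\lambda$, and changes $B(f)(t,x)$ by at most $|\lambda|/2$. Since the component of $f$ along $u$ is a Gaussian variable independent of the remainder, the solution at $(t,x)$ has a density. Nothing is differentiated with respect to the noise, and no moment of the solution is estimated.

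Conditioning on all but finitely many directions is the fibering, or stratification, method of Davydov, Lifshits and Smorodina \cite{DL,DLS}; see \cite{NS} for an application to equations with jumps. For the Navier--Stokes equations, the closest use of it that we know is by Agrachev, Kuksin, Sarychev and Shirikyan \cite{AKSS}. They treat finite dimensional projections under degenerate forcing by means of analyticity and controllability; Mattingly and Pardoux \cite{MP} study such projections by Malliavin calculus. A different way of avoiding Malliavin calculus, due to Fournier and Printems \cite{FP} and developed in \cite{DR,SS,Ro}, compares the solution with a conditionally Gaussian one-step approximation. It requires a rate for the approximation error and a Fourier or Besov criterion for densities, neither of which is needed here. Our contribution is the observation that, for a suitable direction, the contraction estimate is already the nondegeneracy condition of the fibering method.

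So as to rely on no result of \cite{FZ}, we also construct the solution. The ideas in that part are known. The weighted norm is Bielecki's \cite{Bi}, while the truncation and the $L^p$ estimate after subtraction of the stochastic convolution follow \cite{Gy,GN,FZ}. We shorten the construction by arguing path by path and by using a single bound on the heat kernel.

We prove the following two theorems.

\begin{theorem}\label{thm:ex}
Let $b>0$, $2<p<\infty$ and $\xi_0\in L^p(D)$. Equation \eqref{mild} has a unique adapted solution with paths in $C([0,T];L^p(D))$. It has a version which is continuous on $(0,T]\times D$, and on $[0,T]\times D$ if $\xi_0\in C(D)$.
\end{theorem}

\begin{theorem}\label{thm:dens}
Let $b>0$, $2<p<\infty$ and $\xi_0\in L^p(D)$. For all $t\in(0,T]$ and $x\in D$, the law of $\xi(t,x)$ is absolutely continuous with respect to Lebesgue measure on $\R$.
\end{theorem}

These contain Theorems 1 and 2 of \cite{FZ}; the latter assumes $b>1$ and $\xi_0\in C(D)$. It is stated there for $t\in[0,T]$, but $t=0$ has to be excluded, because $\xi(0,x)$ is not random. The local Malliavin differentiability of $\xi(t,x)$, an intermediate step in \cite{FZ}, is neither used nor reproved.

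Section \ref{sec:set} fixes the setting, and Section \ref{sec:pre} treats the two convolutions in \eqref{mild}. Theorem \ref{thm:ex} is proved in Section \ref{sec:ex} and Theorem \ref{thm:dens} in Section \ref{sec:dens}.

\smallskip
{\small Notation. The exponent $p\in(2,\infty)$ is fixed and $p'=p/(p-1)$. The letter $C$ stands for constants depending at most on $p$ and $b$.}

\section{Mathematical setting}\label{sec:set}

\subsection{Spaces}
Functions on $D$ are periodic. We write $\langle\varphi\rangle=(2\pi)^{-2}\int_D\varphi$ and use the normalized norms $\|\varphi\|_r=\langle|\varphi|^r\rangle^{1/r}$, so that $\|\varphi\|_p\le\|\varphi\|_\infty$. Convolution is taken with respect to Lebesgue measure. We set
\[
X=C([0,T];L^p(D)),\qquad Y=C([0,T]\times D)\subset X.
\]
We do not need the convention $\langle\xi_0\rangle=0$ of \cite{FZ}. If it is imposed, it persists in time, since the last two terms of \eqref{mild} have zero spatial mean.

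\subsection{The heat kernel}
The heat semigroup is $S(t)\varphi=g_t*\varphi$, where
\begin{equation}\label{g}
g_t(x)=\frac1{4\pi t}\sum_{m\in\Z^2}e^{-|x+2\pi m|^2/(4t)}
=\frac1{4\pi^2}\sum_{m\in\Z^2}e^{-t|m|^2+im\cdot x}.
\end{equation}
Put $a(t)=4\pi^2\|\nabla g_t\|_{p'}$. H\"older's inequality gives
\begin{equation}\label{holder}
\big\||\nabla g_t|*|\varphi|\big\|_\infty\le a(t)\|\varphi\|_p .
\end{equation}

\begin{lemma}\label{lem:a}
The number $\kappa=\int_0^\infty a(t)\dd t$ is finite.
\end{lemma}

\begin{proof}
By the first formula in \eqref{g}, $\int_D|\nabla g_t|$ is at most the corresponding integral for the heat kernel of $\R^2$, which equals $Ct^{-1/2}$. By the second,
\[
\|\nabla g_t\|_\infty\le e^{-t/2}\sum_{m\ne0}|m|e^{-t|m|^2/2}\le Ce^{-t/2}t^{-3/2}.
\]
Hence $a(t)\le C\|\nabla g_t\|_1^{1/p'}\|\nabla g_t\|_\infty^{1/p}\le Ct^{-\frac12-\frac1p}e^{-t/(2p)}$, which is integrable because $p>2$.
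\end{proof}

\subsection{The Biot--Savart law}
Let $\nabla^\perp=(-\partial_2,\partial_1)$. The velocity is $k*\xi=\nabla^\perp\Delta^{-1}(\xi-\langle\xi\rangle)$; it is divergence free in the sense of distributions. Since $\Delta^{-1}=-\int_0^\infty S(t)\dd t$ on functions of zero mean, we have $k=-\int_0^\infty\nabla^\perp g_t\dd t$. By \eqref{holder},
\begin{equation}\label{BS}
\|k*\xi\|_\infty\le\kappa\|\xi\|_p .
\end{equation}
The quadratic term $q(\xi)=\xi\,(k*\xi)$ therefore satisfies
\begin{equation}\label{q}
\|q(\xi)-q(\eta)\|_p\le\kappa\,(\|\xi\|_p+\|\eta\|_p)\,\|\xi-\eta\|_p .
\end{equation}

\subsection{The random forcing term}
Fix $b>0$. The operator $Q$ multiplies $e^{im\cdot x}$ by $|m|^{-2b}$ for $m\ne0$, and vanishes on constants. Let $\mathcal H$ be the Hilbert space obtained from the real space $L^2([0,T]\times D)$, by quotient and completion, for the form
\[
(h,h')_{\mathcal H}=\int_0^T\!\!\int_Dh(s,y)\,[Qh'(s)](y)\dd y\dd s .
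\]
The noise is a centred Gaussian family $W(h)=\int_0^T\!\int_Dh\,w({\rm d}y,{\rm d}s)$, $h\in\mathcal H$, with $\E[W(h)W(h')]=(h,h')_{\mathcal H}$. The filtration $(\mathcal F_t)$ is complete, and $W(h)$ is $\mathcal F_t$-measurable whenever $h$ vanishes after time $t$.

\section{Two preliminary lemmas}\label{sec:pre}

For a vector field $F=(F_1,F_2)\in X^2$ let
\[
JF(t)=-\int_0^t\nabla\cdot S(r)F(t-r)\dd r .
\]
The second term on the right of \eqref{mild} is $Jq(\xi)$.

\begin{lemma}\label{lem:J}
The operator $J$ maps $X^2$ into $Y$, and
\[
\|JF(t)\|_\infty\le\int_0^ta(r)\,\|F(t-r)\|_p\dd r .
\]
\end{lemma}

\begin{proof}
For fixed $r>0$ the integrand $\sum_i[\partial_ig_r*F_i(t-r)](x)$ is continuous in $(t,x)\in[r,T]\times D$. By \eqref{holder} it is bounded by $a(r)\|F(t-r)\|_p$. This gives the inequality, and continuity follows from Lemma \ref{lem:a} and dominated convergence.
\end{proof}

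Denote by $z(t,x)$ the last term of \eqref{mild}.

\begin{lemma}\label{lem:z}
The field $z$ is well defined and has a modification with paths in $Y$.
\end{lemma}

\begin{proof}
By \eqref{g}, the scalar product in $\mathcal H$ of the integrands defining $z(t,x)$ and $z(s,y)$ is
\[
\frac1{8\pi^2}\sum_{m\ne0}|m|^{-2-2b}
\Big[\big(e^{-|m|^2|t-s|}-e^{-|m|^2(t+s)}\big)\cos\big(m\cdot(x-y)\big)\Big].
\]
The series converges, so $z$ is well defined and this is its covariance. The bracket is bounded by $1$ and is $C|m|^2$-Lipschitz in $(t,x,s,y)$. With $\alpha=\frac12\min(b,1)$, it is thus $\alpha$-H\"older with constant $C|m|^{2\alpha}$. As $\sum_{m\neq0}|m|^{-2-2b+2\alpha}<\infty$, the covariance is $\alpha$-H\"older, and so
\[
\E|z(t,x)-z(s,y)|^2\le C(|t-s|+|x-y|)^\alpha .
\]
By Kolmogorov's criterion, applied to high moments, a centred Gaussian field with such a bound has a continuous modification.
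\end{proof}

We use this modification from now on. Equation \eqref{mild} becomes the following identity in $X$, required to hold almost surely:
\begin{equation}\label{eq}
\xi=f+Jq(\xi),\qquad\text{where } f=S(\cdot)\xi_0+z .
\end{equation}

\section{Existence and uniqueness of the solution}\label{sec:ex}

\subsection{The truncated equation}
In this subsection $f$ is an arbitrary, nonrandom element of $X$. For an integer $N\ge1$ let
\[
\theta_N(\xi)=\frac{N}{\max(N,\|\xi\|_p)},\qquad q_N(\xi)=q\big(\theta_N(\xi)\xi\big).
\]
The radial projection $\xi\mapsto\theta_N(\xi)\xi$ onto the ball of radius $N$ is $2$-Lipschitz, as in any normed space. By \eqref{q}, $q_N$ is $4\kappa N$-Lipschitz for $\|\cdot\|_p$. By Lemma \ref{lem:a} and dominated convergence, we may fix $\mu=\mu_N>0$ such that
\begin{equation}\label{mu}
4\kappa N\int_0^\infty e^{-\mu r}a(r)\dd r\le\frac13 .
\end{equation}

\begin{proposition}\label{prop:B}
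For each $f\in X$ the equation $\xi=f+Jq_N(\xi)$ has a unique solution in $X$. It is of the form $f+B_N(f)$ with $B_N(f)\in Y$, and for all $f,f'\in X$ and $t\in[0,T]$,
\begin{equation}\label{key}
\|B_N(f)(t)-B_N(f')(t)\|_\infty\le\frac12\,\sup_{s\le t}e^{\mu(t-s)}\|f(s)-f'(s)\|_p .
\end{equation}
\end{proposition}

\begin{proof}
Put $[\xi]_t=\sup_{s\le t}e^{-\mu s}\|\xi(s)\|_p$. Lemma \ref{lem:J} and \eqref{mu} give, for $\xi,\xi'\in X$ and $s\le t$,
\begin{equation}\label{contr}
e^{-\mu s}\|Jq_N(\xi)(s)-Jq_N(\xi')(s)\|_\infty\le\tfrac13[\xi-\xi']_t .
\end{equation}
So $\xi\mapsto f+Jq_N(\xi)$ is a contraction of the Banach space $(X,[\,\cdot\,]_T)$. Let $\xi$ be its fixed point and set $B_N(f)=Jq_N(\xi)\in Y$. If $\xi'$ is the fixed point for $f'$, then $[\xi-\xi']_t\le[f-f']_t+\frac13[\xi-\xi']_t$, that is, $[\xi-\xi']_t\le\frac32[f-f']_t$. Inserting this in \eqref{contr} with $s=t$ gives \eqref{key}.
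\end{proof}

In particular $B_N:X\to Y$ is continuous, and $B_N(f)(t)$ is a continuous function of $f|_{[0,t]}$. The next bound, uniform in $N$, allows us to remove the truncation.

\begin{lemma}\label{lem:apriori}
If $M=\sup_{t\le T}\|f(t)\|_p$, then $\|B_N(f)(t)\|_p\le Me^{CM^2T}$ for all $N\geq1$ and $t\le T$.
\end{lemma}

\begin{proof}
Let $\beta=B_N(f)$, $\xi=f+\beta$ and $v=\theta_N(\xi)^2\,k*\xi$. Then $\beta=J(\xi v)$, the field $v$ is divergence free, and $\|v\|_\infty\le\kappa(M+\|\beta\|_p)$ at each time, by \eqref{BS}. For $\delta>0$ put
\[
\beta_\delta=S(\delta)\beta,\qquad F_\delta=S(\delta)(\xi v)-\beta_\delta v .
\]
All space derivatives of $S(\delta)(\xi v)$ are continuous on $[0,T]\times D$. Hence $\beta_\delta=J(S(\delta)(\xi v))$ is a classical solution of
\[
\partial_t\beta_\delta=\nabla\cdot(\nabla\beta_\delta-\beta_\delta v-F_\delta),\qquad\beta_\delta(0)=0,
\]
and the field in parentheses is smooth in space. Integrating by parts,
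\[
\frac{\rm d}{{\rm d}t}\|\beta_\delta\|_p^p
=p(p-1)\big\langle|\beta_\delta|^{p-2}\,\nabla\beta_\delta\cdot(\beta_\delta v+F_\delta-\nabla\beta_\delta)\big\rangle .
\]
The term containing $\beta_\delta v$ equals $(p-1)\langle v\cdot\nabla|\beta_\delta|^p\rangle=0$. For the others, $\nabla\beta_\delta\cdot(F_\delta-\nabla\beta_\delta)\le\frac14|F_\delta|^2$. By H\"older's inequality,
\[
\|\beta_\delta(t)\|_p^p\le C\int_0^t\|\beta_\delta\|_p^{p-2}\|F_\delta\|_p^2\dd s .
\]
As $\delta\to0$ we have $\beta_\delta\to\beta$ and $F_\delta\to\xi v-\beta v=fv$ in $L^p$, at each time and boundedly. Since $\|fv\|_p\le\kappa M(M+\|\beta\|_p)$, we obtain
\[
\|\beta(t)\|_p^p\le CM^2\int_0^t\big(M^p+\|\beta(s)\|_p^p\big)\dd s .
\]
Gronwall's lemma, applied to $M^p+\|\beta\|_p^p$, concludes the proof.
\end{proof}

\subsection{The original equation}
We return to $f=S(\cdot)\xi_0+z$ and set
\[
\xi_N=f+B_N(f).
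\]

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Fix $\omega$. Two solutions of \eqref{eq} in $X$ both solve the truncated equation for large $N$, so they coincide. By Lemma \ref{lem:apriori}, $\sup_t\|\xi_N(t)\|_p\le N$ for large $N$, and then $\xi_N$ solves \eqref{eq}. Thus \eqref{eq} has a unique solution $\xi\in X$, and
\begin{equation}\label{event}
\xi(\omega)=\xi_N(\omega)\quad\text{for all sufficiently large }N\text{, depending on }\omega .
\end{equation}
Each $\xi_N$ is adapted by \eqref{key}, hence so is $\xi$. Finally $\xi-S(\cdot)\xi_0=z+Jq(\xi)$ belongs to $Y$, while $S(\cdot)\xi_0$ is continuous on $(0,T]\times D$, and on $[0,T]\times D$ if $\xi_0\in C(D)$.
\end{proof}

\section{Absolute continuity of the law}\label{sec:dens}

\subsection{The law of the truncated solution}

\begin{proposition}\label{prop:dens}
For $N\ge1$, $t\in(0,T]$ and $x\in D$, the law of $\xi_N(t,x)$ is absolutely continuous.
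\end{proposition}

\begin{proof}
With $\mu$ as in \eqref{mu}, define on $[0,T]\times D$
\[
u(s,y)=\frac st\,e^{-\mu(t-s)}\cos(y_1-x_1),\qquad h=\partial_su-\Delta u .
\]
Each $h(s)$ is a multiple of $\cos(y_1-x_1)$, so $Qh=h\ne0$. Since $u(0)=0$, Duhamel's formula gives
\[
\E[z(s,y)W(h)]=\int_0^s[S(s-r)h(r)](y)\dd r=u(s,y).
\]
Set $\gamma=W(h)/\|h\|_{\mathcal H}^2$ and $\tilde z=z-\gamma u$. Then $\E[\tilde z(s,y)W(h)]=0$ for all $(s,y)$. All these variables are jointly Gaussian, so the $Y$-valued variable $\tilde z$ is independent of the nondegenerate Gaussian variable $\gamma$.

Because $u(t,x)=1$, we have $\xi_N(t,x)=\Psi(\tilde z,\gamma)$, where $\Psi:Y\times\R\to\R$ is the continuous function
\[
\Psi(\zeta,\lambda)=[S(t)\xi_0](x)+\zeta(t,x)+\lambda+B_N\big(S(\cdot)\xi_0+\zeta+\lambda u\big)(t,x).
\]
Now $e^{\mu(t-s)}\|u(s)\|_p\le1$ for $s\le t$. By \eqref{key}, the last term of $\Psi$ is $\frac12$-Lipschitz in $\lambda$. Therefore
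\[
|\Psi(\zeta,\lambda)-\Psi(\zeta,\lambda')|\ge\tfrac12|\lambda-\lambda'| ,
\]
that is, $\Psi(\zeta,\cdot)$ is injective with a Lipschitz inverse.

Let $A\subset\R$ be a Borel set of Lebesgue measure zero. Lipschitz maps send null sets to null sets, so $\{\lambda:\Psi(\zeta,\lambda)\in A\}$ is null. Hence $\bP(\Psi(\zeta,\gamma)\in A)=0$ for every $\zeta\in Y$. By independence and Fubini's theorem, $\bP(\xi_N(t,x)\in A)=0$.
\end{proof}

\subsection{Existence of the density}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
If $A\subset\R$ is a Borel null set, then by \eqref{event} and Proposition \ref{prop:dens},
\[
\bP(\xi(t,x)\in A)\le\sum_{N\ge1}\bP(\xi_N(t,x)\in A)=0.\qedhere
\]
\end{proof}

\begin{remark}
The same argument gives a density in $\R^n$ for $(\xi(t,x^1),\dots,\xi(t,x^n))$ when the points $x^i$ of the torus are distinct. Choose real trigonometric polynomials $\phi_j$ of zero mean with $\phi_j(x^i)=\delta_{ij}$. Enlarge $\mu$ until \eqref{key} holds with $(2\sum_j\|\phi_j\|_p)^{-1}$ in place of $\frac12$. Put $u_j=\frac ste^{-\mu(t-s)}\phi_j$ and $h_j=Q^{-1}(\partial_s-\Delta)u_j$, so that $\E[zW(h_j)]=u_j$. The $h_j$ are linearly independent; let $G$ be their Gram matrix in $\mathcal H$. Then $\gamma=G^{-1}(W(h_j))_j$ is a nondegenerate Gaussian vector independent of $z-\sum_j\gamma_ju_j$. The corresponding map $\Psi(\zeta,\cdot):\R^n\to\R^n$ is a translation plus a $\frac12$-Lipschitz map for the maximum norm, and the proof ends as before.
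\end{remark}

\end{document}
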